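\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\op}{\mathcal}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ut}{\mathsf{T}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Grav}{\mathrm{Grav}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

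\begin{document}

\title[Intertwining for non-reduced operads]{Intertwining for non-reduced operads and the Koszul dual of the Deligne--Mumford operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topological bar construction takes the semi-direct product $\op P\rtimes G$ to the levelwise Borel construction, for every augmented operad $\op P$ and every topological monoid $G$. Ward proved this for reduced operads and groups. We then identify the Koszul dual in spectra of the genus zero Deligne--Mumford operad with a twisted gravity operad. The twist can be removed over a commutative ring spectrum $R$ if and only if $R$ is complex orientable. In particular a conjecture of Ching is false over the sphere.
\end{abstract}
\maketitle

Let $G$ be a topological group acting on a reduced operad $\op P$ in based spaces. Ward \cite[Theorem A]{Ward} proved that the bar construction $\B(\op P\rtimes G)$ of the semi-direct product is a cooperad, homotopy equivalent to $EG_+\wedge_G\B(\op P)$. His comparison map is built from inverses in $G$, and his homotopies use that $G$ accounts for all the unary operations. Our main theorem removes both restrictions. As usual, units are assumed nondegenerate (Assumption \ref{ass}).

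\begin{thmA}
Let $G$ be a topological monoid and let $\op P$ be an augmented $G$-operad in based spaces, with arbitrary operations in arities $0$ and $1$. There are natural maps
\[
\B(\op P\rtimes G)\longleftarrow \B(EG_+,\op P\rtimes G,\op I)\longrightarrow EG_+\wedge_G\B(\op P)
\]
which are $S_n$-equivariant homotopy equivalences in each arity $n$. Moreover:
\begin{enumerate}
\item Both are maps of $A_\infty$-cooperads.
\item If $\op P(0)=\ast$ and $\op P$ is strongly augmented, both are maps of strict cooperads, the outer terms carrying the structures of \cite{Ward}.
\item If $\op P(0)=\ast$ and $\op P$ is not strongly augmented, neither outer term admits a strict cooperad structure.
\end{enumerate}
\end{thmA}

Here \emph{strongly augmented} means that the augmentation $\op P(1)\to S^0$ sends only the base point to the base point. So among operads without constants, the strict statement holds whenever it can be formulated. We obtain a zigzag where \cite{Ward} has a single map. The zigzag is modeled on Thomason's proof of his homotopy colimit theorem \cite{Th}.

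The intended application of Ward's theorem concerns the operad $\Mb$ of Deligne--Mumford spaces $\Mb_{0,n+1}$. Getzler \cite{Ge} showed that its homology is Koszul dual to the gravity operad, and Westerland \cite{We} lifted the latter to a reduced operad in spectra,
\[
\Grav=\red\,(\Sigma^\infty_+D_2)^{hS^1}.
\]
Here $D_2$ is the little disks operad and $\red$ replaces the arity one term by the unit. Ching conjectured that the derived Koszul dual $K(\Sigma^\infty_+\Mb)$ is an operadic suspension $\Lambda^k\Grav$; see \cite[Conjecture 5.5]{Ch12}, in the form recorded in \cite[Section 4.1]{Ward}. Ward outlined a route to this from his theorem, from a theorem of Drummond-Cole \cite{DC}, and from equivariant self-duality of $D_2$. Ching and Salvatore \cite{CS} have since proved a self-duality theorem which is equivariant. Rossi and Salvatore \cite{RS} proved the chain level analog of the conjecture, and list the case of spectra, with $k=-2$, as an open problem.

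We settle this problem. The circle acts on the suspension coordinates in \cite{CS}, and the correct formula remembers this action.

\begin{thmB}
The cooperads $\red\B(D_2\rtimes S^1)$ and $\B(\Mb)$ are weakly equivalent, and there is an equivalence of operads in spectra
\[
K(\Sigma^\infty_+\Mb)\simeq\red\,(\Lambda^{-\mathbb C}\Sigma^\infty_+D_2)^{hS^1},
\]
where $\Lambda^{-\mathbb C}$ is operadic desuspension by the standard representation of $S^1$.
\end{thmB}

\begin{thmC}
Let $R$ be an $E_\infty$-ring spectrum and let $k\in\mathbb Z$. The operads of $R$-modules $R\wedge K(\Sigma^\infty_+\Mb)$ and $R\wedge\Lambda^k\Grav$ are equivalent if and only if $R$ is complex orientable and $\pi_*R$ has a unit of degree $k+2$.
\end{thmC}

Thus the conjecture fails for every $k$ over the sphere, $KO$ and $\mathit{tmf}$, where $\eta\neq0$. It holds with $k=-2$ over $MU$, $KU$ and $H\mathbb Z$. We also prove real and quaternionic versions of this criterion.

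Section \ref{sec:pre} introduces a bar construction with coefficients in a $G$-space, and Section \ref{sec:coop} gives it cooperad structures. Theorem A is proved in Section \ref{sec:main}. Section \ref{sec:moduli} treats moduli spaces, and Section \ref{sec:spectra} completes the proofs of Theorems B and C. Section \ref{sec:disc} mentions what is left open.

\section{Prerequisites}\label{sec:pre}

\subsection{Operads}
Spaces are compactly generated and weak Hausdorff. An $\mathbb S$-module is a sequence of based $S_n$-spaces $X(n)$, $n\geq0$. Homotopies of maps of $\mathbb S$-modules are based and equivariant. Operads are monoids for the composition product $\circ$, whose unit $\op I$ is $S^0$ in arity $1$ and a point elsewhere. An augmentation is an operad map $\epsilon\colon\op P\to\op I$. We call $\op P$ \emph{pointed} if $\op P(0)=\ast$, and \emph{reduced} if also $\op P(1)=S^0$. Unbased operads are given disjoint base points without comment.

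In Sections \ref{sec:pre}--\ref{sec:main}, $G$ is a topological monoid acting on the left of $\op P$ by maps of augmented operads.

\begin{assumption}\label{ass}
The inclusions of the units $\{1\}\to G$ and $\{1\}\to\op P(1)$ are closed cofibrations.
\end{assumption}

The second condition is automatic for reduced operads.

\subsection{Semi-direct products}
The operad $\op Q=\op P\rtimes G$ (cf.\ \cite{SW}) has $\op Q(n)=\op P(n)\wedge G^n_+$ and
\begin{multline}\label{sdp}
(p;g_1,\dots,g_n)\circ_i(q;h_1,\dots,h_m)\\
=(p\circ_i g_iq;\ g_1,\dots,g_ih_1,\dots,g_ih_m,\dots,g_n).
\end{multline}
No inverses appear in this formula. Applying $-\rtimes G$ to $\epsilon$ gives an operad map $\op Q\to G_+$, the target being concentrated in arity $1$. We augment $\op Q$ by the composite $\op Q\to G_+\to\op I$.

\subsection{The bar construction with coefficients}
Let $C$ be an unbased right $G$-space. Then $C_+$, placed in arity $1$, is a right $\op Q$-module through $\op Q\to G_+$.

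\begin{definition}
We write $\B[C]=\B(C_+,\op Q,\op I)$ for the realization of the two-sided simplicial bar construction $[r]\mapsto C_+\wedge\op Q^{\circ r}$. In particular $\B[\ast]=\B(\op Q)$.
\end{definition}

A point of $\B[C]$ is represented by a pair $(c,\ut)$. Here $c\in C$ is the \emph{root label}, and $\ut$ is a leaf-labeled level tree with vertices labeled by $\op Q$. Its levels, counted from the root upward, have heights $0\leq t_1\leq\dots\leq t_r\leq1$. To \emph{erase} a vertex is to apply $\epsilon$ to it: the vertex is deleted if it is unary with augmentation $1$, and otherwise the whole point becomes the base point. The simplicial identifications read as follows.
\begin{itemize}
\item[(R1)] Adjacent levels of equal height may be composed.
\item[(R2)] A level all of whose labels are units may be deleted.
\item[(R3)] The vertices of a top level of height $1$ may be erased.
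\item[(R4)] A root vertex of height $0$ may be erased. If its label is $(p;g)$, then $c$ is replaced by $cg$.
\end{itemize}

Each input of each vertex carries an element of $G$. For an edge $e$, let $g_e$ be the ordered product of the elements at the inputs traversed in going from the root up to $e$. For a vertex $v$, put $g_v=g_e$ where $e$ is the outgoing edge of $v$. We call $cg_e\in C$ the \emph{color} of $e$. By \eqref{sdp}, an edge which survives one of the identifications (R1)--(R4) keeps its color.

\subsection{Homotopy invariance}
Call a simplicial $\mathbb S$-module \emph{proper} if, in each degree, the inclusion of the degenerate simplices has the homotopy extension property. A degreewise homotopy equivalence of proper objects realizes to a homotopy equivalence. This is the usual induction over skeleta with the gluing lemma; cf.\ \cite[X.2.4]{EKMM}.

Let $EG=B(\ast,G,G)$, a contractible right $G$-space. If $G$ acts on an $\mathbb S$-module $X$, then $EG_+\wedge_GX$ is the realization of $[r]\mapsto G^r_+\wedge X$, which is proper by Assumption \ref{ass}. Hence:

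\begin{lemma}\label{borel}
If a $G$-map of $\mathbb S$-modules is a homotopy equivalence after forgetting the $G$-action, then $EG_+\wedge_G-$ takes it to a homotopy equivalence.
\end{lemma}

\begin{lemma}\label{proper}
The simplicial $\mathbb S$-module $[r]\mapsto C_+\wedge\op Q^{\circ r}$ is proper.
\end{lemma}
\begin{proof}
The subspace $M=\epsilon^{-1}(1)$ of $\op Q(1)$ is open and closed, so $\op Q(1)=M_+\vee N$. By Assumption \ref{ass}, $(M,1)$ is an NDR pair.

The space $C_+\wedge\op Q^{\circ r}(n)$ is a wedge of terms $(M^U_+\wedge Y)/\Gamma$, indexed by unlabeled level trees with a chosen set $U$ of unary vertices. The factor $Y$ records the root label, the leaf labeling and the labels of vertices outside $U$, unary ones being labeled by $N$. The group $\Gamma$ consists of the automorphisms of the tree preserving $U$.

The degenerate part of such a term is $(L_+\wedge Y)/\Gamma$. Here $L\subset M^U$ is the subspace on which some level contained in $U$ is labeled entirely by units. The product formulas for NDR pairs \cite[Lemmas A.3, A.4]{May} make $(M^U,L)$ an NDR pair, equivariantly for level-preserving permutations of $U$. Smashing with $Y$ and dividing by $\Gamma$ proves the claim.
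\end{proof}

\section{Cooperad structures}\label{sec:coop}

We give $\B[C]$ two structures, both natural in $C$. In each a tree is cut into pieces, and the root label of a piece is the color of its root edge.

\subsection{The $A_\infty$ structure}
For $k\geq0$ let $\op C_1(k)$ be the space of increasing sequences $J_1,\dots,J_k$ of nondegenerate closed subintervals of $[0,1]$ with disjoint interiors. These contractible spaces form the non-symmetric little intervals operad. An \emph{$A_\infty$-cooperad} is a coalgebra over it in $(\mathbb S\text{-Mod},\circ)$: an $\mathbb S$-module $X$ with maps $\op C_1(k)_+\wedge X\to X^{\circ k}$ compatible with the unit and with substitution of intervals. The following is the familiar deconcatenation of bar constructions, with colors added.

\begin{construction}\label{cut}
Fix $(J_1,\dots,J_k)$ and $(c,\ut)$. The intervals leave $k+1$ closed, possibly degenerate, gaps in $[0,1]$. Assign each level, monotonically, to an interval or gap containing its height. Erase the vertices assigned to gaps. The levels assigned to $J_j$ form a forest, with one tree for each edge $e$ entering $J_j$ from below. Give this tree the root label $cg_e$, computed in $\ut$ before erasing, and rescale its heights by $J_j\cong[0,1]$. Together the trees define a point of $\B[C]^{\circ k}$.
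\end{construction}

\begin{proposition}
Construction \ref{cut} makes $\B[C]$ an $A_\infty$-cooperad.
\end{proposition}
\begin{proof}
Each assignment is possible on a closed subset of $\op C_1(k)\times\Delta^r$, and there the formula is continuous. A level at the upper endpoint of an interval may be moved into the adjacent gap by (R3). A level at the lower endpoint may be moved by (R4), which replaces each root label by the color of the next edge up. So the formulas agree on overlaps.

To check (R1), assign both levels to the same place and use that $\epsilon$ is an operad map. To check (R3) and (R4), assign the level in question to the last or first gap. Relation (R2) is clear. In all cases colors are unchanged.

Finally, an edge has the same color in its piece as in $\ut$. So cutting the pieces again is the same as cutting $\ut$ by the substituted intervals.
\end{proof}

\subsection{The strict structure}
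In this subsection $\op P$ is pointed and strongly augmented, so that $\op Q(1)=M_+$ for an unbased monoid $M$. By inserting unit vertices as in \cite[Lemma 1.9]{Ward}, we may represent points of $\B[C]$ on trees which are not leveled. Such a tree has a monotone height function from its vertices to $[0,1]$, and (R1)--(R4) are applied one vertex at a time. We write $w(\ut)$ for the polytope of height functions. A vertex is \emph{stable} if it has at least two inputs, and a \emph{branch} is a maximal chain of edges joined by unary vertices. The root and the leaves have heights $0$ and $1$.

\begin{construction}\label{degraft}
For nonempty finite sets $A,B$ and $a\in A$, define
\[
\B[C](A\cup_aB)\to\B[C](A)\wedge\B[C](B)
\]
as follows. The image of $(c,\ut)$ is the base point unless $\ut$ has a branch $E$, running from height $x$ to height $y>x$, with exactly the leaves $B$ above it. In that case let $e$ be the lowest edge of $E$.

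Form $\ut_A$ by deleting everything above $E$, calling the new leaf $a$, and rescaling the heights on $E$ from $[x,y]$ to $[x,1]$. Form $\ut_B$ from $E$ and everything above it, rescaling heights from $[x,1]$ to $[0,1]$. The image is $(c,\ut_A)\wedge(cg_e,\ut_B)$.
\end{construction}

For $C=\ast$ this is Ward's structure \cite[Proposition 2.2]{Ward}, which extends Ching's for reduced operads \cite{Ch05}.

\begin{proposition}
Construction \ref{degraft} makes $\B[C]$ a cooperad.
\end{proposition}
\begin{proof}
Let $\st$ be the stable tree underlying $\ut$. The polytope $w(\ut)$ is a quotient of the product of $w(\st)$ with one simplex per branch, which records the relative positions of its unary vertices. In these coordinates the formula combines three continuous maps: Ching's degrafting of height functions on $\st$, the diagonal on the simplex and the labels in $M$ belonging to $E$, and $c\mapsto(c,cg_e)$.

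Next we check the identifications. If $E$ has length zero, the image is the base point whether or not $E$ is contracted first. Otherwise an identification away from $E$ takes place in one factor and preserves the color of $e$. An identification within $E$ takes place in both factors.

Two cases remain, in which a unary vertex of $E$ is composed with an adjacent stable vertex. At the top of $E$ this becomes (R3) in $\ut_A$ and (R1) in $\ut_B$. At the bottom it becomes (R1) in $\ut_A$ and (R4) in $\ut_B$; the latter changes the root label to the color of the new lowest edge of $E$, as required. In both cases erasing simply deletes the vertex, by strong augmentation.

The counit sends all non-base points of $\B[C](1)$ to $1$. The counit and coassociativity axioms hold for the underlying trees by \cite[Proposition 2.2]{Ward}. They hold for root labels because, after any sequence of degraftings, the root label of a piece is the color in $\ut$ of its root edge.
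\end{proof}

Taking the trivial monoid, we obtain both kinds of structure on $\B(\op P)$, and $G$ acts by maps preserving them. They pass to $C_+\wedge_G\B(\op P)$ by the diagonal of $C$: one decomposes $[c\wedge x]$ by decomposing $x$ and replacing each piece $y$ by $[c\wedge y]$.

\subsection{Necessity of strong augmentation}

\begin{proposition}\label{sharp}
If $\op P$ is pointed and not strongly augmented, then neither $\B(\op Q)$ nor $EG_+\wedge_G\B(\op P)$ admits a cooperad structure.
\end{proposition}
\begin{proof}
Let $X$ be a cooperad and let $x\in X(1)$ be a non-base point, with decomposition $x'\wedge x''$. One counit axiom gives $x''=x$, and the other says that the counit sends $x''$ to $1$. Hence the base point of $X(1)$ is isolated.

Now take $p\neq\ast$ in $\op P(1)$ with $\epsilon(p)=\ast$. The $1$-simplex of $\B(\op Q)(1)$ labeled by $(p;1)$ is nondegenerate and has both ends at the base point. So the base point is not isolated. The $1$-simplex labeled by $p$ shows the same for $\B(\op P)(1)\subset EG_+\wedge_G\B(\op P)(1)$.
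\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The comparison map}
Given a $\op Q$-labeled tree $\ut$, let $\rho(\ut)$ be the $\op P$-labeled tree with the same heights in which each label $(p_v;\dots)$ is replaced by $g_vp_v$. This twisting of labels is adapted from the retraction $\pi$ of \cite[Section 3]{Ward}.

\begin{lemma}\label{rho}
The formula $\rho_C(c,\ut)=[c\wedge\rho(\ut)]$ defines a map of $A_\infty$-cooperads
\[
\rho_C\colon\B[C]\to C_+\wedge_G\B(\op P).
\]
It is a map of strict cooperads if $\op P$ is pointed and strongly augmented.
\end{lemma}
\begin{proof}
Relation (R1) is respected because $g_v(p\circ_ig_iq)=g_vp\circ_i(g_vg_i)q$. Relations (R2) and (R3) are respected because $G$ preserves the unit and the augmentation.

If $\ut'$ is a subtree of $\ut$ with root edge $e$, then the corresponding subtree of $\rho(\ut)$ is $g_e\rho(\ut')$, and
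\[
[c\wedge g_e\rho(\ut')]=[cg_e\wedge\rho(\ut')]=\rho_C(cg_e,\ut').
\]
Applied to the subtree above a unary root vertex, this verifies (R4). Applied to the pieces in Constructions \ref{cut} and \ref{degraft}, it shows that $\rho_C$ commutes with the structure maps.
\end{proof}

\subsection{The homotopy}

\begin{lemma}\label{homotopy}
For $C=G$, the map $\rho_G\colon\B[G]\to\B(\op P)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $\iota\colon\B(\op P)\to\B[G]$ take the root label and all $G$-coordinates to be $1$. Then $\rho_G\iota=\mathrm{id}$. As in \cite{Ward}, the homotopy in the other direction sweeps upward through the tree.

For $s\in[0,1]$ define $H_s(c,\ut)$ as follows.
\begin{itemize}
\item Replace the root label by $1$.
\item Relabel each vertex $v$ below height $s$ by $(cg_vp_v;1,\dots,1)$.
\item Insert a level at height $s$, whose vertex on the edge $e$ is labeled $(1;cg_e)$.
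\item Leave the vertices above height $s$ unchanged.
\end{itemize}
A level of height exactly $s$ may be counted as above or below. The two choices agree by (R1), since for $b\in G$ formula \eqref{sdp} gives
\[
(1;b)\circ(p;g_1,\dots,g_n)=(bp;1,\dots,1)\circ\big((1;bg_1),\dots,(1;bg_n)\big).
\]
Thus $H$ is given by continuous formulas on finitely many closed subsets of $[0,1]\times\Delta^r$, and these agree on overlaps.

To check (R1), count both levels on the same side of $s$. To check (R3), count the top level as above. To check (R4), count the root vertex as below: its label $(p;g)$ becomes $(cp;1)$, and $\epsilon(cp)=\epsilon(p)$. Relation (R2) is clear. In each case the other new labels depend only on the old labels and on colors, which are unchanged.

Finally $H_0=\mathrm{id}$ by (R4), and $H_1=\iota\rho_G$ by (R3).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
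The left hand map is $\B[EG]\to\B[\ast]$. It preserves the cooperad structures by naturality. In simplicial degree $r$ it is the projection $EG_+\wedge\op Q^{\circ r}\to\op Q^{\circ r}$, so it is a homotopy equivalence by Lemma \ref{proper}.

The right hand map is $\rho_{EG}$, which preserves the cooperad structures by Lemma \ref{rho}. Let $G$ act on $\B[G]$ by left multiplication of the root label. Then $\rho_G$ is equivariant, $\B[EG]\cong EG_+\wedge_G\B[G]$, and $\rho_{EG}=EG_+\wedge_G\rho_G$. So $\rho_{EG}$ is a homotopy equivalence by Lemmas \ref{borel} and \ref{homotopy}.

Part (3) is Proposition \ref{sharp}.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

From now on $V$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $d$, and $G$ is its group of unit vectors, acting by left multiplication. Let $D$ be the reduced little disks operad of $V$. The Fulton--MacPherson operad $\FM$ of $V$ is weakly equivalent to $D$ as an $O(V)$-operad \cite{Sa,CS}. For $V=\mathbb R,\mathbb C$, let $\Mb_V(n)$ be the space of $V$-points of $\Mb_{0,n+1}$. Thus $\Mb=\Mb_{\mathbb C}$.

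\subsection{Stratified operads}
Let $\op O$ be a reduced operad of unbased spaces. For a stable $n$-tree $\st$, let $\op O(\st)$ be the space of labelings of its vertices, and $\op O_\st\subset\op O(n)$ the image of $\op O(\st)$ under composition. Call $\op O$ \emph{stratified} if, for each $n\geq2$:
\begin{enumerate}
\item the maps $\op O(\st)\to\op O(n)$ are embeddings;
\item their images are subcomplexes of one finite triangulation of $\op O(n)$;
\item for each point $x$, the trees $\st$ with $x\in\op O_\st$ are exactly the contractions of a single tree $\st_x$.
\end{enumerate}
Let $\partial\op O(n)$ be the union of the $\op O_\st$ for which $\st$ has an internal edge. Both $\FM$ and $\Mb_V$ are stratified. Conditions (1) and (3) describe their usual boundary strata \cite{LV,Kn}, and (2) holds because these are compact semialgebraic sets.

For $\FM$ the next lemma goes back to Salvatore; see the introduction of \cite{CS}.

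\begin{lemma}\label{kappa}
For $\op O$ stratified and $n\geq2$, the map
\[
\kappa\colon\B(\op O)(n)\to\Sigma\big(\op O(n)/\partial\op O(n)\big),
\]
which records the height of the root vertex and the composite of all labels, is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $w_0(\st)\subset w(\st)$ be the set of height functions taking the value $0$ or $1$. Its complement is the space of monotone functions to $(0,1)\cong\mathbb R$. This is homeomorphic to $\mathbb R\times[0,\infty)^m$, where $m$ is the number of internal edges. Hence
\[
w(\st)/w_0(\st)\cong S^1\wedge[0,\infty]^{\wedge m},
\]
which is contractible if $m\geq1$.

By (1) and (3), the non-base points of $\B(\op O)(n)$ correspond bijectively to pairs of a point $x\in\op O(n)$ and a height function in $w(\st_x)\setminus w_0(\st_x)$. The tree $\st_x$ is constant on the interior of each simplex $\sigma$; call it $\st_\sigma$. So the compact space $\B(\op O)(n)$ is built from its base point by attaching the polyhedra $\sigma\times w(\st_\sigma)$ along
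\[
\partial\sigma\times w(\st_\sigma)\ \cup\ \sigma\times w_0(\st_\sigma).
\]
Attach the simplices of $\partial\op O(n)$ first, in order of dimension, and call the result $Z$. Each of these steps is a cofibration with contractible quotient $(\sigma/\partial\sigma)\wedge w(\st_\sigma)/w_0(\st_\sigma)$. Hence $Z$ is contractible. The remaining attachments show that its inclusion is a cofibration, and $\kappa$ is the map collapsing $Z$.
\end{proof}

\subsection{The bar construction of $\Mb_V$}
Let $V=\mathbb R$ or $\mathbb C$. A point of $\FM(n)$ is a stable tree with a configuration in $V$, up to translation and positive scaling, at each vertex. Adding the marked point $\infty$ to each configuration and gluing defines the standard $G$-invariant operad map $f\colon\FM\to\Mb_V$.

This map is continuous. Indeed $\Mb_V(n)$ embeds in a product of projective lines by the ratios $(z_i-z_j)/(z_i-z_l)$. These depend continuously on the directions and relative distances which give coordinates on $\FM(n)$.

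\begin{theorem}\label{moduli}
For $V=\mathbb R,\mathbb C$ there are weak equivalences of cooperads
\[
\red\B(D\rtimes G)\simeq\red\big(EG_+\wedge_G\B(\FM)\big)\xrightarrow{\ \sim\ }\B(\Mb_V).
\]
\end{theorem}
\begin{proof}
The first is Theorem A combined with $D\simeq\FM$. (The functor $\B$ preserves weak equivalences of reduced operads of unbased spaces, as one sees by filtering by the number of vertices.) The second map is induced by $f$, and is a cooperad map because $f$ is an invariant operad map.

The map $\kappa$ is natural, hence $G$-equivariant. By Lemmas \ref{borel} and \ref{kappa} it remains to show, for $n\geq2$, that
\[
EG_+\wedge_G\big(\FM(n)/\partial\FM(n)\big)\to\Mb_V(n)/\partial\Mb_V(n)
\]
is a homotopy equivalence. The direction of $z_1-z_2$ is an equivariant map $\FM(n)\to G$. It splits $\FM(n)$ as $G\times\FM(n)/G$, compatibly with the boundary. So $\FM(n)/\partial\FM(n)\cong G_+\wedge Y$, where $Y$ is the one-point compactification of the space of configurations modulo all affine maps of $V$. That space is the open stratum of $\Mb_V(n)$, and $f$ identifies $Y$ with $\Mb_V(n)/\partial\Mb_V(n)$. Our map is therefore the projection $EG_+\wedge Y\to Y$.
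\end{proof}

For $V=\mathbb C$ this is the bar construction counterpart of the theorem of Drummond-Cole \cite{DC}, that trivializing the circle in $D_2\rtimes S^1$ yields $\Mb$. We have not used that theorem.

\section{Passing to spectra}\label{sec:spectra}

Let $R$ be a commutative ring spectrum in the sense of \cite{EKMM}; every $E_\infty$-ring has such a model. All constructions in this section are derived. An equivalence of operads is a zigzag of aritywise weak equivalences. Equivariant objects are taken up to underlying equivalence, that is, as families over $BG$.

\subsection{Koszul duals and suspensions}
For a reduced operad $\op O$ of $R$-modules put $K\op O=\Hom_R(\B\op O,R)$, as in \cite{Ch05,Ch12}. This contravariant functor commutes with base change on operads with finite terms, and $K\op O(2)=\Sigma^{-1}\Hom_R(\op O(2),R)$. For a topological operad $\op Q$ put $\op Q_R=R\wedge\op Q$ and $K_R\op Q=\Map(\B\op Q,R)$. If $\op Q$ is reduced, the latter is $K(\op Q_R)$. Homotopy fixed points of operads are formed aritywise \cite{We}.

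We use the sphere operads of \cite[Section 2]{CS}. Let $\Delta(n)$ be the open simplex $\{t\in(0,1]^n:\sum t_i=1\}$. For a real representation $W$, let $\op S_W(n)$ be the Thom space of the vector bundle
\[
\Big\{(x,t)\in W^n\times\Delta(n):\sum t_ix_i=0\Big\}\to\Delta(n).
\]
Thus $\op S_W(n)\simeq S^{W^n/W}$. Composing with $(x',u)$ at $i$ replaces $(x_i,t_i)$ by $(x_i+t_ix'_j,\,t_iu_j)_j$. These composition maps are homeomorphisms.

Put $\Lambda^W\op O=\op S_W\wedge\op O$ and $\Lambda^{-W}\op O=\Map(\op S_W,\op O)$, aritywise. These functors are inverse up to equivalence, and we extend the notation to virtual representations by composing them. In $\Lambda^k$, $k\in\mathbb Z$, the representation is trivial. Because the compositions of $\op S_W$ are homeomorphisms, $\B(\op S_W\wedge\op O)\cong\op S_W\wedge\B\op O$. Hence, equivariantly,
\begin{equation}\label{susp}
K\Lambda^W\op O\simeq\Lambda^{-W}K\op O,\qquad
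\Lambda^W\op O\simeq(\Lambda^W\Com_R)\wedge_R\op O.
\end{equation}
Here $\Com$ is the operad with one point in each positive arity.

We need two published results. Ching and Salvatore \cite[Theorem 1.1]{CS} prove that $K(\Sigma^\infty_+D)\simeq\Lambda^{-V}\Sigma^\infty_+D$, equivariantly for $O(V)$. Ching \cite[Theorem 4.11]{Ch12} proves that $KK\op O\simeq\op O$ for a reduced operad of spectra with finite terms. By base change,
\begin{equation}\label{known}
K_RD\simeq\Lambda^{-V}D_R\ \text{ as $G$-operads},\qquad K(K_R\Com)\simeq\Com_R.
\end{equation}
Dualizing Theorem A, in the case already covered by \cite{Ward}, gives
\begin{equation}\label{framed}
K_R(D\rtimes G)\simeq(K_RD)^{hG}\simeq(\Lambda^{-V}D_R)^{hG}.
\end{equation}

\begin{proof}[Proof of Theorem B]
The first statement is Theorem \ref{moduli} for $V=\mathbb C$. Dualize it and apply \eqref{framed} with $R$ the sphere spectrum.
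\end{proof}

\subsection{Two lemmas on invertible modules}
For an $R$-module $A$ with $G$-action, let $\op E(A)$ be the reduced $G$-operad with $\op E(A)(n)=\Hom_R(A^{\wedge n},A)$ for $n\geq2$. Equivalent modules have equivalent endomorphism operads, and $\op E(R)=\Com_R$.

\begin{lemma}\label{end}
For a virtual representation $W$ of $G$ there is an equivalence of $G$-operads $\Lambda^{-W}\Com_R\simeq\op E(R\wedge S^W)$.
\end{lemma}
\begin{proof}
Since $\Lambda^{\pm W}$ are inverse, it suffices to show that $\Lambda^{-W}\op E(A)\simeq\op E(S^W\wedge A)$ for an actual representation $W$ and a cofibrant module $A$.

For $t\in\Delta(n)$ and $y\in W^n$ put $v=\sum t_i^2y_i$ and $x_i=v-t_iy_i$. Then $\sum t_ix_i=0$, and $y$ is recovered by $y_i=(v-x_i)/t_i$. This gives an equivariant homeomorphism
\[
\Delta(n)_+\wedge(S^W)^{\wedge n}\cong\op S_W(n)\wedge S^W.
\]
Smashing maps with $S^W$, and including constant functions, therefore give weak equivalences
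\[
\Map(\op S_W,\op E(A))\longrightarrow\Map(\op S_0,\op E(S^W\wedge A))\longleftarrow\op E(S^W\wedge A),
\]
where $\op S_0=\Delta_+$. The second is clearly an operad map. The first is one because
\[
\frac{(v-x_i)/t_i-x'_j}{u_j}=\frac{v-(x_i+t_ix'_j)}{t_iu_j}.\qedhere
\]
\end{proof}

The next lemma is the source of orientations. The operad $D$ has no constants, but the algebra in question acquires a unit so canonical that it must be invariant.

\begin{lemma}\label{unit}
Let $A$ be an invertible $R$-module with $G$-action, and let $D_R\to\op E(A)$ be a map of $G$-operads. Suppose that each point of $D(2)$ gives an equivalence $A\wedge_RA\to A$. Then $A$ is equivariantly equivalent to $R$ with the trivial action.
\end{lemma}
\begin{proof}
Canceling a factor of $A$ shows that $A\simeq R$ non-equivariantly. Let $X\subset\Omega^\infty A$ be the nonempty $G$-space of equivalences $R\to A$. Every operation of $D$ is homotopic to a composite of binary ones, so $X$ is a $D$-subalgebra. It is thus a nonunital $E_d$-algebra in spaces.

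Choose $a\in\pi_0X$. Then $a\cdot a=ua$ for a unit $u\in\pi_0R$, and $e=u^{-1}a$ is the only idempotent in $\pi_0X$. Left and right multiplication by $e$ are $R$-linear self-maps of $A$ fixing the generator $e$. Hence they are homotopic to the identity; that is, $e$ is a quasi-unit of $X$.

By \cite[Theorem 5.4.4.5]{Lu}, forgetting the unit is an equivalence from the $\infty$-category of $E_d$-algebras to that of nonunital $E_d$-algebras admitting a quasi-unit, with maps preserving quasi-units. Let $U$ be the derived space of $D$-algebra maps $\ast\to X$. Any such map picks out an idempotent, so it preserves quasi-units. Therefore $U$ is equivalent to the space of unital maps out of the initial $E_d$-algebra $\ast$, and is contractible.

The operad $D$, the algebra $X$ and the terminal algebra $\ast$ all form families over $BG$. So do $U$ and the evaluation map $U\to X$. A family of contractible spaces has a section, so $X^{hG}$ is nonempty. A point of $X^{hG}$ is an equivariant equivalence $R\to A$.
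\end{proof}

\subsection{Removing the twist}
An \emph{$R$-orientation} of $V$ is a Thom class in $R$-cohomology for the associated bundle over $BG$. Equivalently, it is an equivariant equivalence of $R$-modules $R\wedge S^V\simeq R\wedge S^d$. For $V=\mathbb C$ it is a complex orientation.

\begin{theorem}\label{twist}
Let $V=\mathbb R,\mathbb C$ or $\mathbb H$, and let $k\in\mathbb Z$. The following are equivalent.
\begin{enumerate}
\item $V$ is $R$-orientable and $\pi_*R$ has a unit of degree $k+d$.
\item $K_RD\simeq\Lambda^kD_R$ as $G$-operads.
\item $K_R(D\rtimes G)\simeq\Lambda^k(D_R^{hG})$ as operads.
\item $\red K_R(D\rtimes G)\simeq\red\Lambda^k(D_R^{hG})$ as operads.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) is equivalent to the existence of an equivariant equivalence
\begin{equation}\label{thom}
R\wedge S^V\simeq R\wedge S^{-k}.
\end{equation}
Indeed an orientation and a unit give such an equivalence. Conversely, forgetting the action in \eqref{thom} gives the unit, and then \eqref{thom} gives an orientation.

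Given \eqref{thom}, Lemma \ref{end} yields $\Lambda^{-V}\Com_R\simeq\Lambda^k\Com_R$ as $G$-operads. Smashing with $D$ and using \eqref{susp} and \eqref{known} proves (2). Next, (2) implies (3) by \eqref{framed}, since $\Lambda^k$ commutes with homotopy fixed points. Clearly (3) implies (4). We assume (4) and construct \eqref{thom} in three steps.

{\bf Step 1.} The invariant map $D\to\Com$ and condition (4) give operad maps
\[
K_R\Com\to\red(K_RD)^{hG}\simeq\red(\Lambda^kD_R)^{hG}.
\]
The first is an equivalence in arity $2$, because $D(2)\simeq G$ as a $G$-space and so $D(2)_{hG}\simeq\ast$. The composite corresponds to a map of $G$-operads
\[
\psi\colon K_R\Com\to\Lambda^kD_R,
\]
with trivial action on the source. In arity $2$ it induces an equivalence from the source to the homotopy fixed points of the target.

{\bf Step 2.} Apply $K$ to $\psi$. By \eqref{susp} and \eqref{known} we obtain a map of $G$-operads
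\[
\phi\colon\Lambda^{-k-V}D_R\to\Com_R.
\]
Forget the symmetric group. In arity $2$ the source is $D(2)_+\wedge Y\simeq G_+\wedge Y$, where $Y=R\wedge S^{-k-V}$. Its homotopy orbits are equivalent to $Y$, through the inclusion of any point of $D(2)$.

So $\phi(2)$ induces a map $Y\to R$ on homotopy orbits. Now $\phi(2)$ is a shift of the dual of $\psi(2)$, and the modules involved are dualizable. Hence the dual of $Y\to R$ is a shift of the equivalence in Step 1. As $Y$ is invertible, $Y\to R$ is an equivalence. In other words, $\phi(2)$ restricts to an equivalence at each point of $D(2)$.

{\bf Step 3.} Apply $\Lambda^{k+V}$ to $\phi$. By Lemma \ref{end} we obtain a map of $G$-operads
\[
D_R\to\op E(A),\qquad A=R\wedge S^{-k-V}.
\]
By Step 2, each point of $D(2)$ gives an equivalence $R\to\Hom_R(A\wedge_RA,A)$. Since $A$ is invertible, its adjoint $A\wedge_RA\to A$ is an equivalence. Lemma \ref{unit} now shows that $A\simeq R$ equivariantly, which is \eqref{thom}.
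\end{proof}

\begin{proof}[Proof of Theorem C]
Take $V=\mathbb C$. By Theorem \ref{moduli} and finiteness, the left side of (4) is $R\wedge K(\Sigma^\infty_+\Mb)$.

For $n\geq2$ we have $D(n)\simeq S^1\times\op M_{0,n+1}$ as $S^1$-spaces, with trivial action on the second factor. So the natural map $R\wedge\Grav\to\red D_R^{hS^1}$ is an equivalence: in arity $n$ both sides are $\Sigma R\wedge(\op M_{0,n+1})_+$. The right side of (4) is therefore $R\wedge\Lambda^k\Grav$, and Theorem \ref{twist} applies.
\end{proof}

\begin{remark}
Over the sphere the failure can be seen directly in arity $2$. The spectrum $K(\Sigma^\infty_+\Mb)(2)$ is $S^{-1}$ with trivial $S_2$-action. The norm equivalence identifies $\Grav(2)=(\Sigma^\infty_+S^1)^{hS^1}$ with the suspension of $\Sigma^\infty_+(S^1/S^1)$, again with trivial action. Hence $\Lambda^k\Grav(2)\simeq S^{1+k\sigma}$, where $\sigma$ is the sign representation, and degrees force $k=-2$.

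The $S_2$-homotopy orbits of the two sides are then $\Sigma^{-1}\mathbb{RP}^\infty_+$ and $\Sigma(\mathbb{RP}^\infty)^{-2\sigma}$. The operation $Sq^2$ vanishes on the bottom class of the first. It does not vanish on the bottom class of the second, because $w_2(-2\sigma)\neq0$.
\end{remark}

\section{Discussion}\label{sec:disc}

Theorem \ref{twist} also covers two other cases. For $V=\mathbb R$, together with Theorem \ref{moduli}, it describes the Koszul dual of the operad of real stable curves; condition (1) holds with $k=-1$ for $MO$ and $H\mathbb F_2$. For $V=\mathbb H$ it concerns the $SU(2)$-framed little four-disks, whose study is proposed in \cite[Section 4.1]{Ward}; condition (1) holds with $k=-4$ for $KO$ and $MSp$.

Two questions remain. First, Ward asks for a homotopy theory of bar-cobar duality for non-reduced operads. We avoided needing one, and we do not address whether $\op P\rtimes G$ can be recovered from its bar construction. Second, the proof that (4) implies (1) uses that $G$ acts freely and transitively on the unit sphere of $V$. For any representation of a compact Lie group, the same proof shows that (1) implies (2) and (3). We do not know whether the converse holds in that generality.

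\begin{thebibliography}{EKMM}

\bibitem[Ch05]{Ch05} M.~Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. 9 (2005), 833--933.

\bibitem[Ch12]{Ch12} M.~Ching, \emph{Bar-cobar duality for operads in stable homotopy theory}, J. Topol. 5 (2012), 39--80.

\bibitem[CS]{CS} M.~Ching and P.~Salvatore, \emph{Koszul duality for topological $E_n$-operads}, Proc. Lond. Math. Soc. 125 (2022), 1--60.

\bibitem[DC]{DC} G.~C.~Drummond-Cole, \emph{Homotopically trivializing the circle in the framed little disks}, J. Topol. 7 (2014), 641--676.

\bibitem[EKMM]{EKMM} A.~Elmendorf, I.~Kriz, M.~Mandell and J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 199--230.

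\bibitem[Kn]{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), 161--199.

\bibitem[LV]{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[May]{May} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[RS]{RS} T.~Rossi and P.~Salvatore, \emph{Chain level Koszul duality between the Gravity and Hypercommutative operads}, arXiv:2412.03474.

\bibitem[Sa]{Sa} P.~Salvatore, \emph{Configuration spaces with summable labels}, in: Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser, 2001, 375--395.

\bibitem[SW]{SW} P.~Salvatore and N.~Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. 54 (2003), 213--231.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

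\bibitem[Wa]{Ward} B.~C.~Ward, \emph{Intertwining for semi-direct product operads}, Algebr. Geom. Topol. 19 (2019). Numbering follows arXiv:1801.00970.

\bibitem[We]{We} C.~Westerland, \emph{Equivariant operads, string topology, and Tate cohomology}, Math. Ann. 340 (2008), 97--142.

\end{thebibliography}

\end{document}
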